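\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{The Green--Tao theorem for thin subsets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $1<c<243/205$, and for almost every $1<c<2$, each subset of positive relative upper density of the Piatetski-Shapiro primes $\lfloor n^c\rfloor$ contains arbitrarily long arithmetic progressions. In earlier results $c$ had to tend to $1$ as the length grew. We also treat the thin sets of primes for which Daskalakis proved Roth's theorem with exponents $c_1,c_2<95/94$. There we obtain progressions of every length for $c_1<2$ and $c_2<14/13$, and in the whole region $3/c_2-1/c_1>1$ provided that the number of primes in the set has the expected order. In the class of sets that we consider, this region is sharp up to its boundary.
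\end{abstract}
\maketitle

\section{Introduction}
The relative upper density of a subset $A$ of an infinite set $S\subseteq\NN$ is $\limsup_{N\to\infty}\frac{|A\cap[N]|}{|S\cap[N]|}$. We write $k$AP for a non-constant arithmetic progression with $k$ terms, and $r_k(N)$ for the largest density of a $k$AP-free subset of $[N]$. We start by recalling what is known. Roth \cite{Roth} for $k=3$, and Szemer\'edi \cite{Sz} for all $k$, proved that $r_k(N)\to0$. Behrend \cite{Be} showed that $r_k(N)\ge r_3(N)\ge\exp(-C\sqrt{\log N})$. Kelley and Meka \cite{KM} proved that $r_3(N)\lesssim\exp(-C^{-1}(\log N)^{1/12})$, and a recent preprint of OpenAI \cite{OAI} gives a bound of the same shape for every $k$, with an exponent depending on $k$.

Green \cite{Green} proved that sets of positive relative upper density in the primes $\PP$ contain 3APs, and Green and Tao \cite{GT} extended this to all lengths. We say that an infinite set $S$ has the \emph{Green--Tao property} if each of its subsets of positive relative upper density contains infinitely many $k$APs for every $k\ge3$.

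The classical examples of polynomially thin sets of primes are the Piatetski-Shapiro primes
\[
\PP_\gamma=\PP\cap\{\,\lfloor n^{c}\rfloor:n\in\NN\,\},\qquad c>1,\quad\gamma=1/c.
\]
The formula $|\PP_\gamma\cap[N]|\sim N^\gamma/\log N$ was proved by Piatetski-Shapiro \cite{PS} for $c<12/11$, and by Leitmann and Wolke \cite{LW} for Lebesgue almost every $c\in(1,2)$. Rivat and Wu \cite{RW} proved that $|\PP_\gamma\cap[N]|\gtrsim N^\gamma/\log N$ for all large $N$ whenever $c<243/205$.

Mirek \cite{Mirek} established Roth's theorem in $\PP_\gamma$ for $c<72/71$. Daskalakis \cite{Das} proved it for the primes in a much larger family of sets $B_\pm$, introduced by Krause, Mirek and Trojan \cite{KMT}. These sets depend on two exponents $c_1,c_2\in[1,2)$, and the theorem of \cite{Das} is stated for $c_1,c_2<95/94$. For longer progressions, Li and Pan \cite{LP} found $k$APs in relatively dense subsets of $\PP_\gamma$ when $1-\gamma<2^{-2^{k^24^k}}$. They regarded a range independent of $k$ as beyond existing techniques. Shao and Sun \cite{SS} recently showed that $\PP_\gamma$ contains infinitely many $k$APs when $1-\gamma<2^{-Ck}$, and they counted the solutions of general linear systems when $1-\gamma$ is small in terms of the system. These results give no single $c>1$ that works for all lengths.

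We remove the dependence on $k$. To state the results we describe the sets by the only two properties that we use.

\begin{definition}\label{adm}
Let $c_1,c_2\in[1,2)$ and $\gamma_i=1/c_i$. A pair of functions $\varphi\colon[1,\infty)\to\RR$, $\psi\colon[1,\infty)\to(0,1]$ is \emph{admissible} if, for large $x$, $\varphi$ is $\mathcal C^3$ with $\varphi''\neq0$ and $\psi$ is $\mathcal C^1$, and if
\[
\frac{x\varphi'''(x)}{\varphi''(x)}\to\gamma_1-2,\qquad\frac{x\psi'(x)}{\psi(x)}\to\gamma_2-1\qquad\text{as }x\to\infty.
\]
For such a pair we put
\[
B=\{\,n\in\NN:\{\varphi(n)\}<\psi(n)\,\},\qquad\PP_B=\PP\cap B,\qquad\Psi(N)=\sum_{n\le N}\psi(n),\qquad\kappa=3\gamma_2-\gamma_1-1.
\]
\end{definition}

All the sets $B_\pm$ of \cite{Das,KMT} are of this form, with the same $c_1,c_2$, see Lemma~\ref{class}. The pair $\varphi(x)=-x^\gamma$, $\psi(x)=(x+1)^\gamma-x^\gamma$ has $c_1=c_2=c$ and $\Psi(N)\sim N^\gamma$. For this pair $n\in B$ exactly when $[n^\gamma,(n+1)^\gamma)$ contains an integer, so that $\PP_B=\PP_\gamma$. From now on $(\varphi,\psi)$ is an admissible pair.

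Our first main result reads as follows.

\begin{theorem}[Green--Tao theorem in the set $\PP_B$]\label{main}
Each of the following sets has the Green--Tao property.
\begin{itemize}
\item[i)] The set $\PP_B$, whenever $\gamma_2>7/8$ and $14\gamma_2-2\gamma_1>11$. This includes all $c_1\in[1,2)$, $c_2\in[1,14/13)$, and also $c_1=c_2\in[1,12/11)$.
\item[ii)] The set $\PP_{1/c}$, for every $c\in(1,243/205)$.
\item[iii)] The set $\PP_{1/c}$, for almost every $c\in(1,2)$.
\end{itemize}
\end{theorem}

These restrictions come only from counting the primes in $B$. If density is measured against the expected number of primes, the range is much larger.

\begin{theorem}\label{general}
Assume that $\kappa>0$, and let $A\subseteq\PP_B$ satisfy
\[
\limsup_{N\to\infty}\frac{|A\cap[N]|}{\Psi(N)/\log N}>0.
\]
Then for every $k\ge3$ and $\varepsilon>0$, the set $A$ contains infinitely many progressions $p,p+d,\dotsc,p+(k-1)d$ with $0<d\le p^{1-\gamma_2+\varepsilon}$.
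\end{theorem}

The condition $\kappa>0$ holds if $c_2<3/2$, and also if $c_2\le c_1$. In particular it holds for $\PP_\gamma$ for all $c\in(1,2)$. In that case the exponent $1-\gamma$ is optimal, since elements of $\PP_\gamma$ of size $p$ are $\gtrsim p^{1-\gamma}$ apart.

Roth's theorem in $B_\pm$ itself was obtained in \cite{Das} for $c_1,c_2<16/15$. We show that the extremal problem in $B$ is equivalent to the one in an interval, up to a polynomial change of scale.

\begin{theorem}[Szemer\'edi's theorem in the set $B$]\label{szem}
Assume that $\kappa>0$, and let $0<\theta<\kappa/4$ and $k\ge3$. Then $|B\cap[N]|\sim\Psi(N)$, and for all large integers $N$
\[
\tfrac12r_k(N)\le\max\bigg\{\frac{|A|}{|B\cap[N]|}:A\subseteq B\cap[N]\text{ is $k$AP-free}\bigg\}\lesssim_\theta r_k(\lfloor N^\theta\rfloor).
\]
\end{theorem}

\begin{remark}
In each case of Theorem~\ref{main} we have $|\PP_B\cap[N]|\gtrsim\Psi(N)/\log N$. So, by Theorem~\ref{szem}, a $k$AP-free subset of $\PP_B\cap[N]$ has relative density $O(r_k(\lfloor N^\theta\rfloor)\log N)$. For $k=3$ this is $O(\exp(-C^{-1}(\log N)^{1/12}))$ by \cite{KM}, whereas the argument of \cite{Das} saves roughly a fourfold iterated logarithm. The bound of the preprint \cite{OAI} would give an estimate of the same shape for every $k$. None of our proofs uses \cite{KM} or \cite{OAI}.
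\end{remark}

\begin{remark}
Daskalakis expects Roth's theorem to hold for all exponents in $(1,2)$. We do not prove this in full, and it is not even known that $\PP_{1/c}$ is infinite for all $c<2$. For $\kappa>0$, Theorem~\ref{general} reduces the question, for all lengths at once, to the bound $|\PP_B\cap[N]|\gtrsim\Psi(N)/\log N$. The case $k=3$, $\kappa\le0$ remains open. We also point out that for ternary problems in $\PP_\gamma$, Fourier-analytic transference reaches well beyond Mirek's range, see Sun, Du and Pan \cite{SDP}. What we claim as new in part ii) of Theorem~\ref{main} is the case $k\ge4$.
\end{remark}

Let us describe the proof. The arguments of \cite{Mirek,Das,LP,SS} show that $B$ is pseudorandom in $[N]$, and the amount of pseudorandomness needed grows with $k$. We use instead the structure of $B$ at short scales. In Section~\ref{cover} we cover $B\cap(N,2N]$ by progressions of length about $N^\theta$ whose total size is $O(\Psi(N))$. The primes have logarithmic density in such a cover, so the polynomial sparsity disappears. The common differences of the progressions can be as large as a power of their length, and we do not control their prime factors. In Section~\ref{trans} we therefore prove a Green--Tao theorem which is uniform in the modulus, using the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite{CFZ}. A $W$-trick with a large $W$ makes the arithmetic factors of all the progressions comparable. We never need a lower bound for the number of primes in an individual progression.

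The local linearity of $\lfloor n^c\rfloor$ is well known. Frantzikinakis and Wierdl \cite{FW} used Taylor expansion to find long progressions in such sequences, and Saito and Yoshida \cite{SY} proved the qualitative Szemer\'edi theorem in $\{\lfloor n^c\rfloor\}$ for $1<c<2$. Wijaya \cite{Wi} applied similar ideas to gaps in $\PP_\gamma$. Linearizing a phase on progressions by Dirichlet's theorem goes back to Roth \cite{Roth}. For earlier quantitative density bounds in $\{\lfloor n^c\rfloor\}$, obtained by Fourier analysis, see \cite{CCH}.

Our second main result shows that $\kappa=0$ is a true threshold. For generic $\varphi$ the Green--Tao property holds on one side of it and fails on the other.

\begin{theorem}[Sharpness of the range]\label{sharp}
Assume that $\kappa\ne0$ and let $\sigma=|\kappa|/20$. For $\lambda=(\lambda_0,\dotsc,\lambda_3)\in[0,1]^4$ put
\[
\varphi_\lambda(x)=\varphi(x)+\lambda_0+\sum_{j=1}^3\lambda_jx^{\gamma_1-j\sigma}.
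\]
The pair $(\varphi_\lambda,\psi)$ is admissible with the same exponents. Let $B_\lambda$ be the corresponding set. For almost every $\lambda$ we have $|\PP_{B_\lambda}\cap[N]|\sim\Psi(N)/\log N$, and
\begin{itemize}
\item[i)] if $\kappa>0$, then $\PP_{B_\lambda}$ has the Green--Tao property;
\item[ii)] if $\kappa<0$, then $\PP_{B_\lambda}$ has a $4$AP-free subset of positive relative upper density.
\end{itemize}
\end{theorem}

For part i) of Theorem~\ref{main} we have to count the primes in a general set $B$. This rests on the next estimate, which is proved in the last section by the classical method for Piatetski-Shapiro primes, see \cite{PS,Le} and \cite[Chapter 4]{GK}.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $N$ be large, $h\in\NN$ and $F=hN^2|\varphi''(N)|$. For every interval $I\subseteq(N,2N]$ and every $\varepsilon>0$,
\[
\Big|\sum_{p\in I}\log(p)\,e(h\varphi(p))\Big|\lesssim_\varepsilon N^\varepsilon\big(N^{3/4}F^{1/6}+N^{7/8}+NF^{-1/4}\big).
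\]
\end{lemma}

It gives the following prime number theorem, which was obtained in \cite{Das} for $16(1-\gamma_1)+17(1-\gamma_2)<1$. Larger ranges are known when $\varphi$ and $\psi$ are pure powers, see \cite{Baier}.

\begin{theorem}\label{pnt}
If $\gamma_2>7/8$ and $14\gamma_2-2\gamma_1>11$, then $|\PP_B\cap[N]|\sim\Psi(N)/\log N$.
\end{theorem}

\subsection{Notation}
We put $[N]=\NN\cap[1,N]$ and $e(x)=e^{2\pi ix}$. The fractional part of $x$ is $\{x\}$, and its distance to $\ZZ$ is $\|x\|$. The letter $p$ denotes a prime, and $\phi,\mu,\Lambda$ are the functions of Euler, M\"obius and von Mangoldt. Averages are denoted by $\EE$, and $\ZZ_M=\ZZ/M\ZZ$. We write $X\lesssim Y$ for $X=O(Y)$, $X\simeq Y$ for $X\lesssim Y\lesssim X$, and $X\sim Y$ for $X/Y\to1$. Implied constants may depend on $\varphi,\psi$ and on fixed parameters such as $k$ and $\theta$. In the proofs $N$ is a large real number.

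\section{Covering Theorem for the set $B$}\label{cover}
In this section we count the integers and the primes in $B$, and then we construct the cover. We first check that Definition~\ref{adm} includes the sets of \cite{Das,KMT}. Those are $B_\pm=\{n:\{\pm\varphi_1(n)\}<\psi(n)\}$, where $\psi\sim\varphi_2'$, $\psi'\sim\varphi_2''$, and $\varphi_i$ is the inverse of a function in a class $\mathcal R_{c_i}$. Every $h\in\mathcal R_c$ is increasing and satisfies $xh'(x)/h(x)=c+\vartheta(x)$, where $\vartheta\in\mathcal C^2$ and $\vartheta,x\vartheta',x^2\vartheta''\to0$. If $c=1$, then in addition $\vartheta>0$ and $x\vartheta',x^2\vartheta''=o(\vartheta)$.

\begin{lemma}\label{class}
The pairs $(\pm\varphi_1,\psi)$ are admissible with exponents $c_1,c_2$.
\end{lemma}
\begin{proof}
Let $h\in\mathcal R_c$, $u=c+\vartheta$ and $v=x^2h''/h=u(u-1)+x\vartheta'$. Then $v\to c(c-1)$, and $v\sim\vartheta$ if $c=1$. In both cases $v>0$ for large $x$, and $xv'=2ux\vartheta'+x^2\vartheta''=o(v)$. Hence $xh'''/h''=u-2+xv'/v\to c-2$. If $g$ is the inverse of $h$ and $y=h(x)$, then $g'(y)=1/h'(x)$ and $g''(y)=-h''(x)/h'(x)^3$. Therefore
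\[
\frac{yg''(y)}{g'(y)}=-\frac v{u^2}\to\frac1c-1,\qquad\frac{yg'''(y)}{g''(y)}=\frac1u\Big(\frac{xh'''}{h''}-\frac{3v}u\Big)\to\frac1c-2.
\]
Apply the first limit to $\varphi_2$ and the second to $\varphi_1$.
\end{proof}

Integrating the limits in Definition~\ref{adm}, we find that for $x\in[N,3N]$
\begin{equation}\label{basic}
|\varphi''(x)|\simeq|\varphi''(N)|=N^{\gamma_1-2+o(1)},\qquad\psi(x)\simeq\psi(N)=N^{\gamma_2-1+o(1)},\qquad|\psi'(x)|\lesssim\psi(N)/N.
\end{equation}
Since $(x\psi(x))'\sim\gamma_2\psi(x)$, we have $\Psi(N)\sim N\psi(N)/\gamma_2$, and so $\Psi(2N)\sim2^{\gamma_2}\Psi(N)$. We use these facts freely. Moreover,
\begin{equation}\label{expected}
\sum_{p\le N}\psi(p)\log p\sim\Psi(N),\qquad\sum_{p\le N}\psi(p)\sim\frac{\Psi(N)}{\log N}.
\end{equation}
The first formula follows from the prime number theorem by partial summation. It implies the second, because the primes $p\le N^\tau$ are negligible for each fixed $\tau<1$.

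We need two standard tools. The first is van der Corput's estimate \cite[Theorem 2.2]{GK}: if $|f''|\simeq D$ on an interval $J$, then
\begin{equation}\label{vdc}
\Big|\sum_{n\in J}e(f(n))\Big|\lesssim(|J|+1)D^{1/2}+D^{-1/2}.
\end{equation}
Let $h\in\NN$ and $F=hN^2|\varphi''(N)|=hN^{\gamma_1+o(1)}$. Taking $f(x)=h\varphi(Wx+b)$, we obtain for all integers $1\le W\le N$ and $b$, and all intervals $I\subseteq(N,3N]$,
\begin{equation}\label{typeI}
\Big|\sum_{\substack{n\in I\\n\equiv b\Mod W}}e(h\varphi(n))\Big|\lesssim F^{1/2}+\frac NWF^{-1/2}.
\end{equation}

The second tool is the Erd\H os--Tur\'an inequality with weights. Let $J\subseteq\RR/\ZZ$ be an arc of length $t$, and let $H\ge1$. Selberg's trigonometric polynomials $S^-\le1_J\le S^+$ have degree at most $H$ and satisfy $\|S^\pm-1_J\|_{L^1}\le1/H$, see \cite[Chapter 1]{Mo}. Hence, for finitely many points $x_n$ and weights $v_n\ge0$,
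\begin{equation}\label{ET}
\Big|\sum_nv_n1_J(x_n)-t\sum_nv_n\Big|\le\frac1H\sum_nv_n+2\Big(t+\frac1H\Big)\sum_{1\le h\le H}\Big|\sum_nv_ne(hx_n)\Big|.
\end{equation}

\begin{lemma}\label{detect}
Let $0<\eta<1/2$, and let $v_n\ge0$ satisfy $\sum_{N<n\le2N}v_n\lesssim N$ and
\begin{equation}\label{hyp}
\sum_{1\le h\le N^\eta/\psi(N)}\max_{I}\Big|\sum_{n\in I}v_ne(h\varphi(n))\Big|\lesssim N^{1-2\eta},
\end{equation}
where $I$ runs over the subintervals of $(N,2N]$. Then
\[
\sum_{n\in B\cap(N,2N]}v_n=\sum_{N<n\le2N}v_n\psi(n)+O(N^{1-\eta}\psi(N)).
\]
\end{lemma}
\begin{proof}
Split $(N,2N]$ into $\lceil N^\eta\rceil$ intervals $I$ of equal length. Let $t_-$ and $t_+$ be the infimum and the supremum of $\psi$ on $I$. For $n\in I$ we have $t_\pm=\psi(n)+O(N^{-\eta}\psi(N))$ and
\[
1_{[0,t_-)}(\{\varphi(n)\})\le1_B(n)\le1_{[0,t_+)}(\{\varphi(n)\}).
\]
By \eqref{ET} with $H=N^\eta/\psi(N)$,
\[
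\Big|\sum_{n\in I}v_n\big(1_B(n)-\psi(n)\big)\Big|\lesssim N^{-\eta}\psi(N)\sum_{n\in I}v_n+N^{1-2\eta}\psi(N).
\]
It remains to sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pnt}]
Take $v_n=1_\PP(n)\log n$ and $H=N^\eta/\psi(N)$. By Lemma~\ref{mainlemma}, the left side of \eqref{hyp} is at most
\[
N^{o(1)}\big(H^{7/6}N^{3/4+\gamma_1/6}+HN^{7/8}+H^{3/4}N^{1-\gamma_1/4}\big).
\]
For $\eta=0$ the three exponents of $N$ are less than $1$ precisely when $14\gamma_2-2\gamma_1>11$, $\gamma_2>7/8$ and $3(1-\gamma_2)<\gamma_1$. The last condition follows from the second. Thus \eqref{hyp} holds for small $\eta>0$. Summing the conclusion of Lemma~\ref{detect} over dyadic intervals and using \eqref{expected}, we get $\sum_{p\in\PP_B\cap[N]}\log p\sim\Psi(N)$. For fixed $\tau<1$ this formula shows that $|\PP_B\cap[N^\tau]|\le N^{\tau\gamma_2+o(1)}$. The remaining primes satisfy $\tau\log N<\log p\le\log N$, and we let $\tau\to1$.
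\end{proof}

\begin{lemma}\label{count}
Assume that $\kappa>0$. Then $|B\cap[N]|\sim\Psi(N)$. Moreover, if $C$ is fixed and $W=N^{o(1)}$ is a positive integer, then uniformly in $b$
\[
|\{\,n\in(N,3N]:n\equiv b\Mod W,\ \|\varphi(n)\|\le C\psi(N)\,\}|\lesssim_C N\psi(N)/W.
\]
\end{lemma}
\begin{proof}
The sum of the right side of \eqref{typeI} over $1\le h\le N^\eta/\psi(N)$ is at most
\[
N^{1-\kappa/2+3\eta/2+o(1)}+N^{1-(\gamma_1+\gamma_2-1)/2+\eta/2+o(1)}.
\]
Since $\kappa>0$ and $\gamma_1+\gamma_2>1$, this is $O(N^{1-2\eta})$ for small $\eta>0$. Lemma~\ref{detect} with $v_n=1$, summed over dyadic intervals, gives the first claim. For the second, apply \eqref{ET} with $t=\min\{1,2C\psi(N)\}$ and $H=1/\psi(N)$. The resulting bound is $O_C(N\psi(N)/W+N^{1-2\eta}\psi(N))$.
\end{proof}

\begin{theorem}[Covering Theorem for $B$]\label{covering}
Assume that $\kappa>0$ and fix $0<\theta<\kappa/4$. Let $W=N^{o(1)}$ be a positive integer. For all large $N$, all integers $1\le L\le N^\theta$ and all $b\in\ZZ$, the set
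\[
E=\{\,n\in B\cap(N,2N]:n\equiv b\Mod W\,\}
\]
can be covered by $O\big(\frac{N\psi(N)}{WL}\big)$ arithmetic progressions of length $L$ contained in $(N,3N]$. The common difference $q$ of each of them satisfies $W\mid q$ and $qL\le2WL^2/\psi(N)\le N/2$.
\end{theorem}
\begin{proof}
Put $Q=\lceil L/\psi(N)\rceil$ and $Y=WQL$. Then $Y\le2WL^2/\psi(N)\le N^{1-\gamma_2+2\theta+o(1)}$. This is at most $N/2$, because $1-\gamma_2+\kappa/2=(1+\gamma_2-\gamma_1)/2<3/4$. Also,
\begin{equation}\label{flat}
Y^2|\varphi''(N)|\le N^{4\theta-\kappa+o(1)}\psi(N)\le\psi(N).
\end{equation}

Consider the points $x=N+iY<2N$, $i=0,1,2,\dotsc$. For each of them Dirichlet's theorem gives an integer $1\le r\le Q$ with $\|rW\varphi'(x)\|\le1/Q$. Let $q=rW$. Divide the integers greater than $x$ into blocks of $qL$ consecutive integers, and divide each block into $q$ progressions of length $L$ and difference $q$. Keep those progressions which meet $E\cap(x,x+Y]$. They are pairwise disjoint, and they lie in $(x,x+2Y]$ because $qL\le Y$. As $x$ varies, the progressions that we keep cover $E$ and lie in $(N,3N]$. No integer belongs to more than two of them.

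Let $P$ be one of these progressions, attached to the point $x$, and choose $n_0\in P\cap E$. Every $n\in P$ has the form $n_0+jq$ with $|j|<L$, so $n\equiv b\Mod W$. On $[x,x+2Y]$ we have $\varphi'=\varphi'(x)+O(Y|\varphi''(N)|)$. Hence
\[
\varphi(n)=\varphi(n_0)+jq\varphi'(x)+O(Y^2|\varphi''(N)|),
\]
and \eqref{flat} gives
\[
\|\varphi(n)\|\le\psi(n_0)+L/Q+O(\psi(N))\lesssim\psi(N).
\]
By Lemma~\ref{count}, the union of our progressions has $O(N\psi(N)/W)$ elements. Each element is covered at most twice, so there are $O(N\psi(N)/(WL))$ progressions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{szem}]
The asymptotic formula is part of Lemma~\ref{count}. Let $A\subseteq B\cap[N]$ be $k$AP-free. Choose $\theta'\in(\theta,\kappa/4)$, and put $\tau=\theta/\theta'$ and $L=\lfloor N^\theta\rfloor$. If $X\ge N^\tau$, then $L\le X^{\theta'}$. A progression of length $L$ contains at most $Lr_k(L)$ elements of $A$, so Theorem~\ref{covering} with $W=1$ gives
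\[
|A\cap(X,2X]|\lesssim r_k(L)X\psi(X)\simeq r_k(L)\big(\Psi(2X)-\Psi(X)\big).
\]
Summing over $X=N/2^i\ge N^\tau$, $i\ge1$, we obtain $|A|\lesssim r_k(L)\Psi(N)+|B\cap[2N^\tau]|$. The last term is $N^{\tau\gamma_2+o(1)}$. It is absorbed by the first, since $r_k(L)\ge N^{-o(1)}$ by Behrend's bound.

For the lower bound, take a $k$AP-free set $S\subseteq[N]$ with $|S|=Nr_k(N)$. Each $n\in[N]$ lies in exactly $|S|$ of the $2N-1$ translates $S+j$, $|j|<N$. One of these translates therefore contains at least $\frac12r_k(N)|B\cap[N]|$ elements of $B\cap[N]$.
\end{proof}

\section{Transference Principle}\label{trans}
We now prove Theorems~\ref{general} and~\ref{main}. The following result will be applied to each progression of the cover. It says that a $k$AP-free set of primes can attain only a small fraction of the Brun--Titchmarsh bound.

\begin{theorem}\label{uniform}
For all $k\ge3$, $C\ge1$ and $\alpha>0$ there is $w_0$ with the following property. Let $L\ge w_0$, and let $q\le L^C$ be a positive integer divisible by every prime $p\le w_0$. Let $A$ be a $k$AP-free set of primes greater than $L$, contained in a progression of length $L$ and difference $q$. Then
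\[
|A|\le\alpha\,\frac q{\phi(q)}\,\frac L{\log L}.
\]
\end{theorem}

Let $\mathcal F_k$ be the family of the $k2^{k-1}$ linear forms
\[
\sum_{i\in[k]\setminus\{j\}}(j-i)x_i^{(\omega_i)},\qquad j\in[k],\quad\omega\in\{0,1\}^{[k]\setminus\{j\}},
\]
in the $2k$ variables $x_i^{(0)},x_i^{(1)}$. Different forms involve different sets of variables, so no two are proportional.

\begin{theorem}[Conlon--Fox--Zhao]\label{relative}
Fix $k\ge3$ and $\delta>0$. Let $M\to\infty$ along a sequence of primes, and suppose that $\nu=\nu_M\colon\ZZ_M\to[0,\infty)$ satisfies
\begin{equation}\label{lfc}
\EE_{x\in\ZZ_M^{2k}}\prod_{\ell\in\mathcal F}\nu(\ell(x))=1+o(1)\qquad\text{for every }\mathcal F\subseteq\mathcal F_k.
\end{equation}
If $0\le f\le\nu$ and $\EE f\ge\delta$, then $\EE_{x,d\in\ZZ_M}\prod_{i=0}^{k-1}f(x+id)\ge c(k,\delta)-o(1)$, where $c(k,\delta)>0$.
\end{theorem}
\begin{proof}
This is the relative Szemer\'edi theorem of \cite{CFZ}; see also \cite{CFZexp}.
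\end{proof}

Fix a smooth function $\chi\colon\RR\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$, and put
\[
c_\chi=\int_0^\infty\chi'(x)^2dx,\qquad\Lambda_R(n)=\sum_{d\in\NN,\ d\mid n}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\quad(n\in\ZZ).
\]
Thus $|\Lambda_R(n)|\le R$, and $\Lambda_R(p)=1$ for $p>R$. The next lemma is the Goldston--Y\i ld\i r\i m estimate used in \cite{GT}, in Tao's smoothed form. We follow the proof in \cite{CFZexp}. We give the details because our modulus may be a power of $R$, while there it grows very slowly.

\begin{lemma}\label{GY}
Fix $C\ge1$ and non-zero, pairwise non-proportional linear forms $\ell_1,\dotsc,\ell_m\colon\ZZ^t\to\ZZ$. Let $q\le R^C$ be a positive integer divisible by every prime $p\le w$. Let $a_1,\dotsc,a_m$ be integers coprime to $q$, and let $S\ge R^{5m}$ be an integer. Then, as $R,w\to\infty$,
\[
\EE_{y\in[S]^t}\prod_{j=1}^m\Lambda_R(q\ell_j(y)+a_j)^2=(1+o(1))\Big(\frac{c_\chi q}{\phi(q)\log R}\Big)^m,
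\]
uniformly in $q$, $S$ and the $a_j$.
\end{lemma}
\begin{proof}
For a tuple $\mathbf d=(d_1,d_1',\dotsc,d_m,d_m')$ of squarefree numbers, let $g(\mathbf d)$ be the density of the set of $y\in\ZZ^t$ such that $d_j$ and $d_j'$ divide $q\ell_j(y)+a_j$ for all $j$. If all entries of $\mathbf d$ are at most $R$, this set has a period at most $R^{2m}$ in each coordinate. Its density in $[S]^t$ is then $g(\mathbf d)+O(R^{2m}/S)$. So our average equals
\begin{equation}\label{expand}
\sum_{\mathbf d}g(\mathbf d)\prod_{j=1}^m\mu(d_j)\mu(d_j')\chi\Big(\frac{\log d_j}{\log R}\Big)\chi\Big(\frac{\log d_j'}{\log R}\Big)+O(R^{-m}).
\end{equation}

By the Chinese remainder theorem, $g(\mathbf d)=\prod_pg_p(\{j:p\mid d_jd_j'\})$. Here $g_p(J)$ is the proportion of $y\in\ZZ_p^t$ with $q\ell_j(y)+a_j=0$ for all $j\in J$. If $p\mid q$, then $g_p(J)=0$ for $J\ne\emptyset$. If $p\nmid q$, then $p>w$, so for large $w$ the forms remain non-zero and pairwise non-proportional modulo $p$. In that case $g_p(J)=1/p$ for $|J|=1$, and $g_p(J)\le1/p^2$ for $|J|\ge2$.

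Write $e^x\chi(x)=\int_\RR\rho(\xi)e^{-ix\xi}d\xi$ with $\rho$ a Schwartz function, so that
\[
\chi\Big(\frac{\log d}{\log R}\Big)=\int_\RR\rho(\xi)d^{-(1+i\xi)/\log R}d\xi.
\]
Put $z_j=(1+i\xi_j)/\log R$ and $z_j'=(1+i\xi_j')/\log R$. The sum in \eqref{expand} becomes
\begin{equation}\label{integral}
\int_{\RR^{2m}}\mathcal E\prod_{j=1}^m\rho(\xi_j)\rho(\xi_j')\,d\xi_jd\xi_j',\qquad\text{where }\ \mathcal E=\sum_{\mathbf d}g(\mathbf d)\prod_{j=1}^m\frac{\mu(d_j)\mu(d_j')}{d_j^{z_j}(d_j')^{z_j'}}.
\end{equation}
The absolute values of the terms of $\mathcal E$ sum to at most $\prod_p(1+O(p^{-1-1/\log R}))\le(\log R)^{O(1)}$. This justifies the interchange of sum and integral. It also allows us to restrict \eqref{integral} to $|\xi_j|,|\xi_j'|\le\sqrt{\log R}$, with an error $O((\log R)^{-m-1})$.

The Euler factor of $\mathcal E$ at $p\mid q$ is $1$. At $p\nmid q$ it is
\[
1-\frac1p\sum_{j=1}^m\big(p^{-z_j}+p^{-z_j'}-p^{-z_j-z_j'}\big)+O(p^{-2})=(1+O(p^{-2}))\prod_{j=1}^m\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}}.
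\]
With $\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$, it follows that
\[
\mathcal E=(1+O(1/w))\prod_{j=1}^m\frac{\zeta_q(1+z_j+z_j')}{\zeta_q(1+z_j)\zeta_q(1+z_j')}.
\]

The size of $q$ enters only through the bound
\[
\sum_{p\mid q}\frac{\log p}p\le\sum_{p\le\log R}\frac{\log p}p+\frac{\log q}{\log R}\lesssim\log\log R.
\]
Let $\operatorname{Re}z>0$ and $|z|\lesssim(\log R)^{-1/2}$. Since $|p^{-z}-1|\le|z|\log p$, we get
\[
\prod_{p\mid q}\frac{1-p^{-1-z}}{1-p^{-1}}=1+O(|z|\log\log R)=1+o(1).
\]
Hence $\zeta_q(1+z)=(1+o(1))\phi(q)/(qz)$. In the restricted range we conclude that, uniformly,
\[
\mathcal E=(1+o(1))\Big(\frac q{\phi(q)\log R}\Big)^m\prod_{j=1}^m\frac{(1+i\xi_j)(1+i\xi_j')}{2+i(\xi_j+\xi_j')}.
\]
We insert this in \eqref{integral} and extend the integral back to $\RR^{2m}$, using the rapid decay of $\rho$. Finally, squaring the identity $\chi'(x)=-\int_\RR\rho(\xi)(1+i\xi)e^{-(1+i\xi)x}d\xi$ and integrating over $x>0$ gives
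\[
\iint_{\RR^2}\rho(\xi)\rho(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i(\xi+\xi')}\,d\xi d\xi'=c_\chi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Suppose that the theorem fails for some $k,C,\alpha$. Then there is a sequence of counterexamples $A\subseteq\{qn+a:n\in[L]\}$ along which $L\to\infty$ and $q$ is divisible by all primes up to some $w\to\infty$. We may assume that $(a,q)=1$, since otherwise $|A|\le1$. Choose a prime $M\in(2L,4L]$, and let $m=k2^{k-1}$, $R=M^{1/(10m)}$ and $S=\lceil M^{1/2}\rceil$. Identify $\ZZ_M$ with $[M]$, and define for $n\in[M]$
\[
\nu(n)=\frac{\phi(q)\log R}{c_\chi q}\Lambda_R(qn+a)^2,\qquad f(n)=\frac{\phi(q)\log R}{c_\chi q}1_A(qn+a).
\]
The elements of $A$ are primes greater than $R$, so $0\le f\le\nu$. Since $A$ is a counterexample, $\EE f\ge\alpha/(40mc_\chi)$.

We verify \eqref{lfc}. By translation invariance its left side equals
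\[
\EE_{x\in\ZZ_M^{2k}}\EE_{y\in[S]^{2k}}\prod_{\ell\in\mathcal F}\nu(\ell(x)+\ell(y)).
\]
Let $n_\ell\in[M]$ represent $\ell(x)$. Each $n_\ell$ is uniformly distributed, and $|\ell(y)|\le k^2S$. So, apart from a proportion $O(S/M)$ of the $x$, the integer $n_\ell+\ell(y)$ lies in $[M]$ for all $\ell$ and $y$. For these $x$ the inner average is $1+o(1)$, by Lemma~\ref{GY} with the shifts $qn_\ell+a$ and with $10mC$ in place of $C$. Since $\nu\lesssim R^3$, the remaining $x$ contribute $O(R^{3m}S/M)=O(M^{-1/5})$.

By Theorem~\ref{relative}, the average $\EE_{x,d}\prod_{i=0}^{k-1}f(x+id)$ is bounded below along the sequence. On the other hand, $f$ is supported in $[L]$ and $M>2L$. A congruence $n_1+n_3\equiv2n_2\Mod M$ between elements of $[L]$ is therefore an equality, so a progression modulo $M$ in the support of $f$ is a progression of integers. As $A$ is $k$AP-free, only $d=0$ contributes. The average is then $O((\log R)^k/M)$, which is a contradiction.
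\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that $A$ contains only finitely many progressions of the required kind. Fix $0<\theta<\min\{\kappa/4,\varepsilon/2\}$ and put
\[
L=\lfloor N^\theta\rfloor,\qquad w=\frac{\log N}{\sqrt{\log\log N}},\qquad W=\prod_{p\le w}p\le4^w=N^{o(1)}.
\]
An integer $q\le N$ has at most $\log N/\log w=o(w)$ prime factors greater than $w$. So for large $N$ and every multiple $q\le N$ of $W$,
\begin{equation}\label{totient}
\frac q{\phi(q)}\le\frac W{\phi(W)}\Big(1-\frac1w\Big)^{-\log N/\log w}\le\frac{2W}{\phi(W)}.
\end{equation}

Every prime in $(N,2N]$ is coprime to $W$. We apply Theorem~\ref{covering} to each of the $\phi(W)$ reduced residue classes. This covers $A\cap(N,2N]$ by $O\big(\frac{\phi(W)N\psi(N)}{WL}\big)$ progressions $P\subseteq(N,3N]$ of length $L$. Their differences $q$ are multiples of $W$ with $q\le N\le L^{2/\theta}$. Each $P$ has diameter at most $N^{1-\gamma_2+2\theta+o(1)}\le N^{1-\gamma_2+\varepsilon}$, so $A\cap P$ is $k$AP-free for large $N$.

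Let $\alpha>0$. For large $N$, Theorem~\ref{uniform} applies to every set $A\cap P$. Together with \eqref{totient} it gives
\[
|A\cap(N,2N]|\lesssim\frac{\phi(W)N\psi(N)}{WL}\cdot\alpha\frac W{\phi(W)}\frac L{\log L}\lesssim\alpha\,\frac{\Psi(2N)-\Psi(N)}{\log N},
\]
with implied constants independent of $\alpha$. We sum over the dyadic intervals between $N^{1/2}$ and $N$, and obtain
\[
|A\cap[N]|\lesssim\alpha\frac{\Psi(N)}{\log N}+N^{1/2}.
\]
Since $\gamma_2>1/2$ and $\alpha$ is arbitrary, $|A\cap[N]|=o(\Psi(N)/\log N)$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In all three cases $\kappa>0$. Also $|\PP_B\cap[N]|\gtrsim\Psi(N)/\log N$ for all large $N$. This follows from Theorem~\ref{pnt} in case i), and from the theorems of Rivat--Wu and Leitmann--Wolke quoted in the introduction in cases ii) and iii). Hence every subset of positive relative upper density satisfies the hypothesis of Theorem~\ref{general}.
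\end{proof}

\section{Sharpness of the range}
This section contains the proof of Theorem~\ref{sharp}. We regard $\lambda$ as a uniformly random point of $[0,1]^4$, and write $\beta_j=\gamma_1-j\sigma$. Since $|\kappa|<3/2$, we have $\beta_1>\beta_2>\beta_3>0$ and $\beta_1>1/3$. By \eqref{basic} and Definition~\ref{adm}, $\varphi_\lambda''\sim\varphi''$ and $\varphi_\lambda'''\sim\varphi'''$. Thus $(\varphi_\lambda,\psi)$ is admissible with the same exponents.

\begin{lemma}\label{aepnt}
Almost surely, $|\PP_{B_\lambda}\cap[N]|\sim\Psi(N)/\log N$.
\end{lemma}
\begin{proof}
For each $n$, the variable $\{\varphi_\lambda(n)\}$ is uniform on $[0,1)$ and independent of $(\lambda_1,\lambda_2,\lambda_3)$. So $\Pr(n\in B_\lambda)=\psi(n)$. By \eqref{expected}, $Z(N)=|\PP_{B_\lambda}\cap[N]|$ satisfies $\EE Z(N)\sim\Psi(N)/\log N$.

Let $n\ne n'$ lie in $(N,2N]$. Given $\{\varphi_\lambda(n)\}$, $\lambda_2$ and $\lambda_3$, the difference $\varphi_\lambda(n')-\varphi_\lambda(n)$ is uniform on an interval of length $T\simeq|n-n'|N^{\beta_1-1}$. Therefore $\Pr(n,n'\in B_\lambda)\le\psi(n)\psi(n')(1+1/T)$, and
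\[
\operatorname{Var}\big(Z(2N)-Z(N)\big)\lesssim N\psi(N)+\psi(N)^2N^{2-\beta_1}\log N\lesssim N^{2\gamma_2-1/3}.
\]
Adding the standard deviations over dyadic intervals gives $\operatorname{Var}Z(N)\lesssim N^{2\gamma_2-1/3}=N^{-1/3+o(1)}(\EE Z(N))^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $Z(j^4)\sim\EE Z(j^4)$ as $j\to\infty$. The lemma follows because $Z$ is non-decreasing and $\Psi((j+1)^4)\sim\Psi(j^4)$.
\end{proof}

\begin{lemma}\label{few}
If $\kappa<0$, the expected number of $4$APs in $B_\lambda\cap(N,2N]$ is at most $\Psi(N)N^{-|\kappa|/30+o(1)}$.
\end{lemma}
\begin{proof}
Fix integers $x$ and $d\ge1$ with $N<x<x+3d\le2N$. Write $\Delta_df(x)=f(x+d)-f(x)$ and $T_i=d^iN^{\gamma_1-i}$. If $x,\dotsc,x+3d\in B_\lambda$, then
\begin{equation}\label{diffs}
\|\Delta_d^i\varphi_\lambda(x)\|\le t\qquad(i=1,2,3),
\end{equation}
where $t=C\psi(N)$ for a suitable constant $C$. The vector $(\Delta_d^i\varphi_\lambda(x))_{i=1}^3$ does not depend on $\lambda_0$. It is an affine function of $(\lambda_1,\lambda_2,\lambda_3)$, whose matrix has entries
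\[
\Delta_d^i(x^{\beta_j})=i!\,T_iN^{-j\sigma}g_j[u_0,\dotsc,u_i].
\]
Here $g_j(u)=u^{\beta_j}$, $u_l=(x+ld)/N\in[1,2]$, and the brackets denote divided differences.

The determinant of $(g_j[u_0,\dotsc,u_i])_{i,j=1}^3$ is continuous on $[1,2]^4$, repeated nodes included. We claim that it never vanishes. Otherwise some non-trivial combination $g$ of $g_1,g_2,g_3$ satisfies $g[u_0,\dotsc,u_i]=0$ for $i=1,2,3$. By Newton's interpolation formula, $g-g(u_0)$ then has four positive zeros, counted with multiplicity. But it is a non-trivial combination of the four powers $1,u^{\beta_1},u^{\beta_2},u^{\beta_3}$, and Descartes' rule of signs allows only three. This proves the claim, and by compactness the determinant is bounded away from zero.

It follows that our vector has probability density $O(N^{6\sigma}/(T_1T_2T_3))$, and that it lies in a box with sides $O(T_i)$. In an interval of length $O(T_i)$, the set of $y$ with $\|y\|\le t$ has measure $O(\min\{T_i,t(T_i+1)\})$. The probability of \eqref{diffs} is therefore
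\[
\lesssim N^{6\sigma}\prod_{i=1}^3\min\Big\{1,t+\frac t{T_i}\Big\}\le N^{6\sigma}\Big(\frac t{T_1}+t\min\Big\{1,\frac t{T_2}\Big\}+t^2\min\Big\{1,\frac t{T_3}\Big\}+t^3\Big).
\]
We have $\sum_{d\ge1}\min\{1,(D/d)^i\}\lesssim D$ for $D>0$ and $i=2,3$. So the sum of the last parenthesis over $d\le N$ is
\[
\lesssim tN^{1-\gamma_1}\log N+t^{3/2}N^{1-\gamma_1/2}+t^{7/3}N^{1-\gamma_1/3}+t^3N.
\]
Since $t=N^{\gamma_2-1+o(1)}$ and $3\gamma_2=1+\gamma_1+\kappa$, the exponents of $N$ in these four terms are, up to $o(1)$,
\[
\frac{\kappa+1-2\gamma_1}3,\qquad\frac\kappa2,\qquad\frac{7\kappa+4\gamma_1-5}9,\qquad\kappa+\gamma_1-1.
\]
Each is at most $\kappa/3$, because $\kappa<0$ and $1/2<\gamma_1\le1$. Finally, the event $x\in B_\lambda$ has probability $\psi(x)$ and is independent of \eqref{diffs}. Summing over $x$, we bound the expectation by $\Psi(N)N^{6\sigma+\kappa/3+o(1)}$, and $6\sigma+\kappa/3=-|\kappa|/30$.
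\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The asymptotic formula is Lemma~\ref{aepnt}, and part i) then follows from Theorem~\ref{general}. Let $\kappa<0$ and $N_j=8^j$. By Lemma~\ref{few}, Markov's inequality and the Borel--Cantelli lemma, almost surely $B_\lambda\cap(N_j,2N_j]$ contains at most $\Psi(N_j)N_j^{-|\kappa|/60}$ four-term progressions for all large $j$. Delete one element from each $4$AP in $\PP_{B_\lambda}\cap(N_j,2N_j]$, call the remaining set $A_j$, and let $A=\bigcup_jA_j$. By Lemma~\ref{aepnt},
\[
|A_j|\sim(1-2^{-\gamma_2})\,|\PP_{B_\lambda}\cap[2N_j]|,
\]
so $A$ has positive relative upper density.

Suppose that $x,\dotsc,x+3d\in A$ with $d>0$ and $x+3d\in A_j$. The set $A$ has no element in $(N_j/4,N_j]$. Since $x+d>N_j/3$, we must have $x+d>N_j$. Then $d<N_j/2$, so $x>N_j/2$, and hence $x>N_j$. The whole progression thus lies in $A_j$, which is impossible.
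\end{proof}

\section{Proof of Main Lemma}
It remains to prove Lemma~\ref{mainlemma}. We keep its notation. For large $N$ we have $F\ge1$. We may assume that $F\le N^{3/2}$, since otherwise the claim is trivial. We begin with the bilinear sums.

\begin{lemma}\label{typeII}
Let $MK\simeq N$ and $N^{1/4}\le K\le M$, and let $|a_m|,|b_n|\le1$. Then the sum
\[
S=\sum_{M<m\le2M}\ \sum_{\substack{K<n\le2K\\mn\in I}}a_mb_ne(h\varphi(mn))
\]
satisfies $|S|\lesssim N^{3/4}F^{1/6}+N^{7/8}+NF^{-1/4}$.
\end{lemma}
\begin{proof}
Let $1\le Q\le K$, and split $(K,2K]$ into at most $2K/Q$ intervals of length at most $Q$. We apply the Cauchy--Schwarz inequality to the sum over $m$ and over these intervals, and get
\[
|S|^2\lesssim\frac NQ\sum_{\substack{K<n,n'\le2K\\|n-n'|\le Q}}\Big|\sum_{\substack{M<m\le2M\\mn,mn'\in I}}e(f_{n,n'}(m))\Big|,\qquad f_{n,n'}(u)=h\big(\varphi(un)-\varphi(un')\big).
\]
The terms with $n=n'$ contribute $O(N^2/Q)$. Put $G(x)=x^2\varphi''(x)$. By Definition~\ref{adm}, $G'(x)\sim\gamma_1x\varphi''(x)$, so $|G'|\simeq N|\varphi''(N)|$ on $I$. If $r=|n-n'|\ge1$ and $un,un'\in I$, the mean value theorem gives
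\[
|f_{n,n'}''(u)|=\frac{h|G(un)-G(un')|}{u^2}\simeq\frac{Fr}{KM^2}.
\]
By \eqref{vdc}, the inner sum is $O\big((Fr/K)^{1/2}+M(Fr/K)^{-1/2}\big)$. Summing over $n$ and $r\le Q$, we obtain
\[
|S|^2\lesssim\frac{N^2}Q+N(FKQ)^{1/2}+N^2\Big(\frac K{FQ}\Big)^{1/2}.
\]
This also holds for $0<Q<1$, since $|S|\lesssim N$. We choose $Q=\min\big\{K,\max\{(N^2/(FK))^{1/3},N/F\}\big\}$, which gives
\[
|S|^2\lesssim N^2K^{-1}+N^2F^{-1/2}+N^{4/3}(FK)^{1/3}+N^{3/2}K^{1/2}.
\]
The lemma follows from $N^{1/4}\le K\lesssim N^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Higher prime powers contribute $O(N^{1/2})$, so it is enough to bound $\sum_{n\in I}\Lambda(n)e(h\varphi(n))$. Let $U=N^{1/4}$. For $n>U$, Vaughan's identity \cite[Proposition 13.4]{IK} states that
\[
\Lambda(n)=\sum_{\substack{lm=n\\l\le U}}\mu(l)\log m-\sum_{\substack{lm=n\\l\le U^2}}\Pi(l)+\sum_{\substack{lm=n\\l,m>U}}\Xi(l)\Lambda(m),
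\]
where
\[
\Pi(l)=\sum_{\substack{rs=l\\r,s\le U}}\Lambda(r)\mu(s),\qquad\Xi(l)=\sum_{\substack{d\mid l\\d>U}}\mu(d).
\]
For $n\le2N$ all the coefficients are $O_\varepsilon(N^{\varepsilon/2})$.

Consider the first sum, together with the terms $l\le U$ of the second. We remove the factor $\log m$ by partial summation, and apply \eqref{typeI} with $W=l$ and $b=0$. These terms contribute
\[
\lesssim\log N\sum_{l\le U}\Big(F^{1/2}+\frac NlF^{-1/2}\Big)\lesssim(\log N)^2\big(N^{1/4}F^{1/2}+NF^{-1/2}\big).
\]
This is acceptable, because $1\le F\le N^{3/2}$ implies $N^{1/4}F^{1/2}\le N^{3/4}F^{1/6}$ and $F^{-1/2}\le F^{-1/4}$.

In all the remaining terms both $l$ and $m$ exceed $U$. We split both variables into dyadic ranges $(2^iU,2^{i+1}U]$, normalize the coefficients, and exchange the two variables when necessary. This leaves $O(\log N)$ non-empty sums, each of the type estimated in Lemma~\ref{typeII}. Adding their bounds completes the proof.
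\end{proof}

\begin{thebibliography}{99}
\bibitem{Baier} S. Baier, \emph{An extension of the Piatetski-Shapiro prime number theorem}, Analysis 25 (2005), 87--98.
\bibitem{Be} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA 32 (1946), 331--332.
\bibitem{CCH} J. Chapman, S. Chow, P. Holdridge, \emph{Additive Ramsey theory over Piatetski-Shapiro numbers}, arXiv:2410.14427.
\bibitem{CFZexp} D. Conlon, J. Fox, Y. Zhao, \emph{The Green--Tao theorem: an exposition}, EMS Surv. Math. Sci. 1 (2014), 249--282.
\bibitem{CFZ} D. Conlon, J. Fox, Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. 25 (2015), 733--762.
\bibitem{Das} L. Daskalakis, \emph{Roth's theorem and the Hardy--Littlewood majorant problem for thin subsets of primes}, arXiv:2212.14513.
\bibitem{FW} N. Frantzikinakis, M. Wierdl, \emph{A Hardy field extension of Szemer\'edi's theorem}, Adv. Math. 222 (2009), 1--43.
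\bibitem{GK} S. W. Graham, G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.
\bibitem{Green} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. 161 (2005), 1609--1636.
\bibitem{GT} B. Green, T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008), 481--547.
\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.
\bibitem{KM} Z. Kelley, R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE FOCS (2023), 933--973.
\bibitem{KMT} B. Krause, M. Mirek, B. Trojan, \emph{On the Hardy--Littlewood majorant problem for arithmetic sets}, J. Funct. Anal. 271 (2016), 164--181.
\bibitem{Le} D. Leitmann, \emph{The distribution of prime numbers in sequences of the form $[f(n)]$}, Proc. London Math. Soc. 35 (1977), 448--462.
\bibitem{LW} D. Leitmann, D. Wolke, \emph{Primzahlen der Gestalt $[f(n)]$}, Math. Z. 145 (1975), 81--92.
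\bibitem{LP} H. Li, H. Pan, \emph{The Green--Tao theorem for Piatetski-Shapiro primes}, arXiv:1901.09372.
\bibitem{Mirek} M. Mirek, \emph{Roth's theorem in the Piatetski-Shapiro primes}, Rev. Mat. Iberoam. 31 (2015), 617--656.
\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, American Mathematical Society, 1994.
\bibitem{OAI} OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{PS} I. I. Piatetski-Shapiro, \emph{On the distribution of prime numbers in sequences of the form $[f(n)]$}, Mat. Sbornik 33 (1953), 559--566.
\bibitem{RW} J. Rivat, J. Wu, \emph{Prime numbers of the form $[n^c]$}, Glasg. Math. J. 43 (2001), 237--254.
\bibitem{Roth} K. F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. 28 (1953), 104--109.
\bibitem{SY} K. Saito, Y. Yoshida, \emph{Arithmetic progressions in the graphs of slightly curved sequences}, J. Integer Seq. 22 (2019).
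\bibitem{SS} X. Shao, Y.-C. Sun, \emph{Linear equations in Piatetski-Shapiro primes}, arXiv:2605.18676.
\bibitem{SDP} Y.-C. Sun, S.-S. Du, H. Pan, \emph{Vinogradov's theorem with Piatetski-Shapiro primes}, Int. Math. Res. Not. (2025).
\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.
\bibitem{Wi} L. P. Wijaya, \emph{Large gaps between Piatetski-Shapiro primes}, arXiv:2611.25290.
\end{thebibliography}
\end{document}
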